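\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\def\Cc{{\mathcal C}}
\def\Zc{{\mathcal Z}}
\let\epsilon\varepsilon
\numberwithin{equation}{section}

\begin{document}

\title[Determinantal facet ideals and arbitrary monomial orders]{Gr\"obner bases of determinantal facet ideals for arbitrary monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every monomial order, which sets of maximal minors of a generic $m\times n$-matrix are Gr\"obner bases. For $m\geq 4$ the corresponding simplicial complexes are the unions of an lcm-closed complex and of punctured cliques, where different pieces have relatively prime initial monomials. For $m=3$ there are further examples, and we give a criterion on sets of at most five columns. In particular, a question of Almousa and VandeBogert has a negative answer for every $m\geq 3$.
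\end{abstract}

\maketitle

\section*{Introduction}

Let $X=(x_{ij})$ be a generic $m\times n$-matrix over a field $K$, where $m\leq n$, and let $<$ be a monomial order on $S=K[X]$. By the work of Bernstein, Sturmfels and Zelevinsky \cite{BZ}, \cite{SZ}, the set of all maximal minors of $X$ is a Gr\"obner basis, whatever the order. We ask which of its subsets are Gr\"obner bases.

For an $m$-subset $F$ of $[n]$ we write $[F]$ for the maximal minor with columns $F$, and we set $M_F=\ini_<[F]$. We identify a pure $(m-1)$-dimensional simplicial complex $\Delta$ on $[n]$ with its set of facets. Its \emph{determinantal facet ideal} $J_\Delta=([F]: F\in\Delta)$ was introduced by Ene, Herzog, Hibi and Mohammadi \cite{EHHM}. We call $\Delta$ \emph{Gr\"obner} if these generators are a Gr\"obner basis with respect to $<$. A \emph{clique} of $\Delta$ is a set of at least $m$ vertices all of whose $m$-subsets are facets.

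For $m=2$ the Gr\"obner complexes are the closed graphs of \cite{HHH}. The main theorem of \cite{EHHM} asserts that, for the diagonal lexicographic order, $\Delta$ is Gr\"obner exactly when it is \emph{closed}, that is, when $F\cup G$ is a clique for all facets $F,G$ with $\gcd(M_F,M_G)\neq 1$. Benedetti, Seccia and Varbaro \cite{BSV} observed that this condition is sufficient but not necessary. They showed that, for diagonal orders, a complex containing all sets of $m$ consecutive vertices is Gr\"obner if and only if it is unit-interval. Khosh-Ahang \cite{Kh} gave a sufficient condition and a weaker necessary one, again in the diagonal case.

Arbitrary orders were considered by Almousa and VandeBogert \cite{AV}. They call $\Delta$ \emph{lcm-closed} if, for any maximal cliques $V,V'$ and facets $F\subset V$, $G\subset V'$ with $\gcd(M_F,M_G)\neq1$, there is a facet $H\subset V\cap V'$ such that $M_H$ divides $\lcm(M_F,M_G)$. They prove that lcm-closed complexes are Gr\"obner, ask whether the converse holds for every monomial order \cite[Question 2.18]{AV}, and confirm this for $m=2$.

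For $m\geq3$ there is a second source of examples. Let $H\subsetneq W\subset[n]$ with $|H|=m$, and suppose that replacing any variable $x_{ih}$ of $M_H$ by any $x_{iy}$ with $y\in W\setminus H$ gives again the initial monomial of a maximal minor. Then we call the complex of all $m$-subsets of $W$ other than $H$ a \emph{punctured clique}. Our main result, Theorem~\ref{main}, says that for $m\geq4$ nothing else occurs:

\medskip\noindent
\emph{$\Delta$ is Gr\"obner if and only if it is the union of an lcm-closed complex and of punctured cliques such that facets from different pieces have relatively prime initial monomials.}
\medskip

In Section~1 we recall the trees which Sturmfels and Zelevinsky attach to a monomial order, and we study complexes with $m+1$ and $m+2$ vertices. In Section~2 we divide a Gr\"obner complex into components and show that different components have relatively prime initial monomials (Theorem~\ref{indep}). Here we exploit the fact that $J_\Delta$ is stable under row operations. Section~3 contains the proof of the main result. In Section~4 we characterize the Gr\"obner complexes for $m=3$ (Theorem~\ref{three}), and we show in Example~\ref{bowtie} that this case is indeed exceptional.

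\section{Complexes with few vertices}

We assume that $m\geq 3$ and, as we may, that $K$ is infinite. We write $F+v$ and $F-v$ for adding and removing an element, and $[R|L]$ for the minor with rows $R$ and columns $L$. For $W\subset[n]$ let $\Delta_W$ be the set of facets contained in $W$, and let $I(W)$ be the ideal generated by all $[F]$ with $F\subset W$. We grade $S$ by $\mathbb Z^m\times\mathbb Z^n$ according to rows and columns. This grading shows that $\Delta_W$ is Gr\"obner if $\Delta$ is.

We fix a weight $w$ which induces $<$ on the monomials of degree at most $2m$. Adding a constant to the weights in a row or column does not affect comparisons within a multidegree. We say that $j$ \emph{occupies} row $i$ in $F$ if $x_{ij}$ divides $M_F$. Every divisor of $M_F$ is the initial monomial of the minor on its own rows and columns. Two $m$-sets $F,G$ are called \emph{coprime} if $M_F$ and $M_G$ are.

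The following known facts will be used.

\begin{enumerate}
\item[(F1)] The maximal minors in $I(W)$ are a Gr\"obner basis \cite{BZ}, \cite{SZ}.
\item[(F2)] The ideal $\ini_<I(W)$ has a linear resolution \cite{Bo}. Hence any $m$-sets $F,G\subset W$ are joined by a sequence of $m$-sets whose initial monomials divide $\lcm(M_F,M_G)$ and change in one row at each step.
\item[(F3)] For $|Q|=m+1$ there is a tree $T(Q)$ on the vertex set $Q$, with edges labeled bijectively by the rows, such that row $i$ in $Q-j$ is occupied by the end of edge $i$ farther from $j$ \cite{SZ}. Thus $M_{Q-j}$ and $M_{Q-j'}$ differ exactly in the rows on the path from $j$ to $j'$.
\item[(F4)] The syzygies of the maximal minors are generated by the relations $\sum_{j\in Q}\pm x_{ij}[Q-j]=0$ with $|Q|=m+1$. The kernel of a generic matrix with $m-1$ rows is generated by the vectors given by Cramer's rule on sets of $m$ columns. See \cite[A2.6]{E}.
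\item[(F5)] The polynomials which are invariant under adding multiples of rows to later rows form the $K$-algebra generated by the minors $[1\ldots p|L]$; see \cite{DEP} or \cite[Section 11]{BV}.
\end{enumerate}

Let $|D|=m-1$. Applying (F3) to the transpose of the submatrix with columns $D$, we get a tree $T^*(D)$ on the set of rows, with edges labeled by $D$. For $y\notin D$ let $i(y)$ be the row occupied by $y$ in $D+y$. Then
\begin{equation}\label{dual}
\parbox{0.85\textwidth}{the inner vertices of the path from $y$ to $y'$ in $T(D+y+y')$ are the labels on the path from $i(y)$ to $i(y')$ in $T^*(D)$.}
\end{equation}
Indeed, both are the columns of $D$ which occupy different rows in $D+y$ and $D+y'$. In particular, these two sets are coprime if and only if $T^*(D)$ is a path with ends $i(y)$ and $i(y')$.

Let $E(\Delta)$ be the set of variables dividing some $M_F$ with $F\in\Delta$, and let $E_i(\Delta)=\{j: x_{ij}\in E(\Delta)\}$. Let $\Lambda(\Delta)$ be the span of the minors $[F]$, $F\in\Delta$, over the field generated by the first $m-1$ rows of $X$. It is a space of linear forms in $x_{m1},\ldots,x_{mn}$. For the complex of all $m$-subsets of $W$ we write $E(W)$, $E_i(W)$ and $\Lambda(W)$. Part (b) of the next lemma goes back to \cite{SZ}.

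\begin{Lemma}\label{rank}
For any number $m$ of rows and any row $i$ the following hold.
\begin{enumerate}
\item[(a)] If $\Delta$ is Gr\"obner, then $|E_i(\Delta)|=\dim\Lambda(\Delta)$.
\item[(b)] If $|W|\geq m-1$, then $|E_i(W)|=\dim\Lambda(W)=|W|-m+1$.
\item[(c)] At most $m-|B|+1$ pairwise coprime $m$-sets contain a given nonempty set $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The parts of $J_\Delta$ and $\ini_<J_\Delta$ of degree one in row $i$ are modules over the polynomial ring in the other rows. They have the same Hilbert function, and hence the same rank. The first rank is $\dim\Lambda(\Delta)$ by the symmetry of the rows, and the second is $|E_i(\Delta)|$. This proves (a), and (b) follows with (F1) and (F4). In (c) the minors form a regular sequence. They lie in the ideal of $|B|$-minors of the columns $B$, which has height $m-|B|+1$.
\end{proof}

\begin{Lemma}\label{punct}
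A punctured clique is Gr\"obner, and it is not lcm-closed.
\end{Lemma}

\begin{proof}
Let $P$ be the punctured clique given by $H\subset W$. Set $I_P=(M_F:F\in P)$ and $\mathfrak p=(x_{iy}: i\in[m],\ y\in W\setminus H)$. The prime ideal $\mathfrak p$ contains $J_P$ but not $[H]$, so $J_P:[H]\subset\mathfrak p$. By definition, $\mathfrak p\subset I_P:M_H$. So in each degree the dimension of $I(W)/J_P$ is at least that of $\ini_<I(W)/I_P$. Since $I_P\subset\ini_<J_P$, these two ideals are equal.

The maximal cliques are the sets $W-h$ with $h\in H$. For $h\neq h'$ in $H$ and $y\in W\setminus H$, the facets $H-h+y$ and $H-h'+y$ are not coprime. But their union contains no $m$-subset of $W-h-h'$.
\end{proof}

\begin{Example}\label{first}
Take a lexicographic order in which $x_{11},\ldots,x_{mm}$ are the largest variables, and let $n>m$. Then the $m$-subsets of $[n]$ other than $[m]$ form a punctured clique. So the question in \cite{AV} has a negative answer for all $n>m\geq3$. The smallest case is $\{124,134,234\}$, with initial monomials $x_{11}x_{22}x_{34}$, $x_{11}x_{24}x_{33}$ and $x_{14}x_{22}x_{33}$.
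\end{Example}

An $(m+1)$-set $Q$ is called a \emph{star} of $\Delta$ if $\Delta_Q$ is a punctured clique. This means that the tree $T(Q)$ is a star, with center $p$ say, and that $Q-p$ is the only $m$-subset of $Q$ which is not a facet. We call an $(m+1)$-set \emph{large} if it is a clique or a star.

\begin{Lemma}\label{one}
Let $|Q|=m+1$. Then $\Delta_Q$ is Gr\"obner if and only if $Q$ is large, or contains at most one facet, or contains exactly two facets and these are coprime.
\end{Lemma}

\begin{proof}
The conditions are sufficient by (F1) and Lemma~\ref{punct}. Let $\Delta_Q$ be Gr\"obner with at least two facets. Mark the vertices $j$ of $T(Q)$ with $Q-j\in\Delta$. Choose a shortest path between two marked vertices, with $d$ edges and with set of inner vertices $A$. It gives a syzygy of least degree of the monomials $M_F$. This syzygy has degree two exactly in the rows on the path and in the columns $A$.

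The syzygy modules of the monomials and of the minors have the same multigraded Hilbert function, which is therefore symmetric in the rows. Hence any $d$ edges form a path with marked ends and inner vertices $A$. If $d=1$, then $Q$ is a clique. If $d=2$, then $Q$ is a star. If $d\geq3$, then an edge joining two vertices of $A$ belongs to every set of $d$ edges. So $d=m$, and there are just two facets, which are coprime.
\end{proof}

A complex on an $(m+2)$-set $N$ is described by the graph $\Gamma_N$ on $N$ whose edges are the pairs $\{p,q\}$ with $N-p-q\in\Delta$. Tani \cite{T} uses this graph, and a similar division of its vertices into those of high and low degree, to decide when the ideal is Cartwright--Sturmfels.

\begin{Lemma}\label{two}
Let $m\geq4$ and let $\Delta$ be Gr\"obner. If an $(m+2)$-set $N$ has two large subsets, then one of the following holds.
\begin{enumerate}
\item[(a)] $N$ is a clique.
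\item[(b)] $\Delta_N$ is a punctured clique on $N$.
\item[(c)] $N=H+a+b$, the sets $H+a$ and $H+b$ are cliques, and no facet in $N$ contains both $a$ and $b$. The trees $T(H+a)$ and $T(H+b)$ are paths $a,h_1,\ldots,h_m$ and $h_1,\ldots,h_m,b$ with the same sequence of edge labels.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $T_v=T(N-v)$. Call $v$ \emph{high} if $N-v$ is large, and \emph{low} otherwise. In $\Gamma_N$ a low vertex has at most two neighbors. A high vertex $v$ has at most one non-neighbor, which is then the center of the star $T_v$.

Suppose that two high vertices $a,b$ are not adjacent, and let $H=N-a-b$. Then $H+a$ and $H+b$ are stars with centers $a$ and $b$. For $h\in H$, the initial monomials of the facets $H-h+a$ and $H-h+b$ differ in one row only. So $N-h$ is a clique by Lemma~\ref{one}, and (b) holds. From now on we assume that the high vertices are pairwise adjacent.

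Next suppose that $N$ contains no star. If all vertices are high, then (a) holds. Otherwise there are exactly two high vertices $a,b$, because a low vertex is adjacent to all high ones. The facets are then as in (c), and $H-h+a$ and $H-h+b$ are coprime for each $h\in H$. Hence the path from $a$ to $h$ in $T(H+a)$ and the path from $b$ to $h$ in $T(H+b)$ together cover $H$. Taking $h$ next to $a$, we see that $T(H+b)$ is a path $h_1,\ldots,h_m,b$. Likewise $T(H+a)$ is a path starting at $a$. Its part from $a$ to $h_l$ contains $h_1,\ldots,h_l$ for every $l$, so it is $a,h_1,\ldots,h_m$. In both paths the $l$th label is the row occupied by $h_l$ in $H$. This gives (c).

It remains to exclude that some $N-b$ is a star with a low center $p$. Let $a\neq b$ be high, chosen such that $N-a$ is a clique if this is possible. We make two observations.

(i) If $b_1,b_2$ are high non-neighbors of $p$, then they are joined by an edge of $T_z$ for every $z\neq p,b_1,b_2$. Indeed, let $D=N-b_1-b_2-z$. By \eqref{dual}, the edge $p$ of $T^*(D)$ joins $i(z)$ to $i(b_1)$ and also to $i(b_2)$. So $i(b_1)=i(b_2)$.

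(ii) If $j\neq p$ is a low neighbor of both $a$ and $b$, then the path from $b$ to $j$ in $T_a$ contains all vertices of $T_a$ except $p$. Indeed, for $D=N-a-b-j$ the tree $T^*(D)$ is a path with ends $i(a)$ and $i(b)$, and its edge $p$ joins $i(a)$ to $i(j)$. In particular there is at most one such $j$, and there is none if $T_a$ is a star.

If $N-a$ is a star, then so are all large sets. By (ii) at most two vertices are low, so at least four are high. Thus $p$ has two high non-neighbors. By (i) they are joined by an edge of $T_z$ for a third high vertex $z$. This is impossible, since $T_z$ is a star with a low center.

So $N-a$ is a clique, and (ii) applies to every low vertex $j\neq p$. If there is such a $j$, then the $m-2$ high vertices other than $a,b$ are not adjacent to $j$. Hence they are adjacent to $p$, as is $a$, and $p$ has at least three neighbors. If there is no such $j$, then $p$ has at least $m-1\geq3$ high non-neighbors, and by (i) the tree $T_a$ contains a triangle. Both cases are contradictory.
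\end{proof}

\section{The components of a Gr\"obner complex}

In this section $m\geq4$ and $\Delta$ is Gr\"obner. Consider the equivalence relation on the facets which is generated by lying in a common large set. We call its classes $\Cc_1,\ldots,\Cc_r$ the \emph{components} of $\Delta$, and we write $W_s$ for the vertex set of $\Cc_s$. Our goal is the following result.

\begin{Theorem}\label{indep}
The sum $\Lambda(W_1)+\cdots+\Lambda(W_r)$ is direct. The sets $E(W_s)$ are pairwise disjoint, $E(\Cc_s)=E(W_s)$, and $\Cc_s=\Delta_{W_s}$. In particular, every component is Gr\"obner.
\end{Theorem}

The proof needs some information on a single component.

\begin{Lemma}\label{comp}
Let $\Cc$ be a component with vertex set $W$.
\begin{enumerate}
\item[(a)] If $\Cc$ contains the facets of a star, then $\Cc$ is a punctured clique.
\item[(b)] One has $\Lambda(\Cc)=\Lambda(W)$. For $y\in W$ one has $\Lambda(\Cc_{W-y})=\Lambda(W-y)$, unless $W$ is a star with center $y$.
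\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $H$ be the non-facet of the star. Let $Y$ be the set of all $y$ for which $H+y$ is large, and hence a star with center $y$. Set $W'=H\cup Y$. By Lemma~\ref{rank}(b), $E_i(W')$ consists of $Y$ and of the column which occupies row $i$ in $H$. So each $h\in H$ occupies only one row within $W'$. It is therefore a leaf, attached by this row, of every tree $T(Q)$ with $h\in Q\subset W'$.

We show by induction on $t=|Q\cap Y|$ that every $(m+1)$-set $Q\subset W'$ with $t\geq2$ is a clique. For $t=2$ apply Lemma~\ref{two} to $Q\cup H$. For $t\geq3$ choose $h\in H\setminus Q$. By induction $Q+h$ has three large subsets, so it is of type (a) or (b) in Lemma~\ref{two}. A non-facet $H'\subset Q$ would make $h$ the center of the star $H'+h$, which is impossible. Thus $\Delta_{W'}$ is a punctured clique, and it is contained in $\Cc$.

Suppose that $\Cc\neq\Delta_{W'}$. Then there is a large set $F+v$ with $F\subset W'$ and $v\notin W'$. Choose it with $|F\cap H|$ maximal, and note that $F\neq H$. For $h\in H\setminus F$ and $y\in F\cap Y$, the set $F+h$ is large and $F+h-y+v$ is not. So $F+h+v$ is of type (c). Hence $T(F+h)$ is a path, and the label of its edge at $h$ is determined by $T(F+v)$. It follows that $H\setminus F$ has only one element $h$. But then $T(F+h)$ is a star, a contradiction.

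(b) For a punctured clique this follows from the relations in (F4), and for a single facet it is trivial. Otherwise all large sets of $\Cc$ are cliques. We can then order $W$ such that the first $m+1$ vertices form a clique and each later vertex forms a clique with $m$ earlier ones. Every vertex $v\neq y$ of $W$, apart from the first $m-1$ vertices of $W-y$, is then the last vertex of a facet avoiding $y$. These facets give $|W|-m$ independent elements of $\Lambda(W-y)$. The same argument without $y$ gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
By Lemma~\ref{comp} we have $\Lambda(\Delta)=\sum_s\Lambda(W_s)$, and by Lemma~\ref{rank}
\[
\dim\Lambda(\Delta)=|E_i(\Delta)|\leq\sum_s|E_i(\Cc_s)|\leq\sum_s|E_i(W_s)|=\sum_s\dim\Lambda(W_s).
\]
So the directness of the sum is equivalent to the two assertions on the sets $E$, and these imply $\Cc_s=\Delta_{W_s}$.

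We use induction on $n$. By Lemma~\ref{one} we may assume that $k=n-m\geq2$. Suppose that $W_s=[n]$ for some $s$. If $G\notin\Cc_s$ were a facet and $y\notin G$, then $[G]\in\Lambda((\Cc_s)_{[n]-y})$ by Lemma~\ref{comp}. This contradicts the theorem for $\Delta_{[n]-y}$. So $r=1$, and we are done.

We may thus assume that all the sets $B_s=[n]\setminus W_s$ are nonempty. By induction, applied to $\Delta_{W_s}$, each $\Cc_s=\Delta_{W_s}$ is Gr\"obner and $E(\Cc_s)=E(W_s)$. A \emph{crossing pair} consists of $m$-sets $F\subset W_s$ and $G\subset W_t$, with $s\neq t$, which are not coprime. We assume that there is one, and derive a contradiction. Put
\[
c=m-k,\qquad \epsilon_s=|W_s|-m,\qquad \epsilon=\epsilon_1+\cdots+\epsilon_r.
\]

\emph{Step 1. Every crossing pair satisfies $F\cup G=[n]$, and so $|F\cap G|=c$.}

For pairs of facets this is the theorem for the complexes $\Delta_{[n]-v}$. By Lemmas~\ref{rank} and~\ref{comp} we have $E(W_s-v)=E(\Delta_{W_s-v})$, unless $W_s=H+v$ is a star with center $v$. In that case no variable $x_{ih}$ of $M_H$ divides $M_G$ for a facet $G\notin\Cc_s$. For otherwise $G$ would cross all facets $W_s-h'$ with $h'\in H-h$, and this forces $G=H$. Hence, for each $v$, the sets $E(W_s-v)$ are pairwise disjoint, as claimed.

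Let $r_v$ be the number of sets $W_s$ containing $v$. By Lemma~\ref{rank}(b) we obtain
\begin{equation}\label{count}
\epsilon+r-r_v=\sum_s|E_i(W_s-v)|\leq\min\{k,|E_i(\Delta)|\}.
\end{equation}
Since $\sum_vr_v=rm+\epsilon$, summation over $v$ gives $(n-1)\epsilon+kr\leq nk$. As $n=2k+c>2k$, it follows that
\begin{equation}\label{few}
r\leq n-2\epsilon.
\end{equation}

\emph{Step 2. A relation of least degree.}

Let $\Zc$ be the module of tuples $(f_1,\ldots,f_r)$ with $f_s\in J_{\Cc_s}$ and $\sum_sf_s=0$. It is stable under row operations. The \emph{top} of a nonzero tuple is the largest monomial which occurs in it. It occurs in two entries, so it is divisible by $\lcm(M_F,M_G)$ for two facets from different components. Conversely, each such least common multiple is the top of a multihomogeneous element of $\Zc$. To see this, group the terms of a standard expression of the $S$-polynomial by components.

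Let $m+d$ be the least degree of a nonzero element of $\Zc$. Then $d<m$, and in this degree each top is the least common multiple of a crossing pair of facets. Hence a nonzero multihomogeneous element of degree $m+d$ has degree two in $d$ rows and in a set $A$ of $d-k$ columns, and it has degree one in all other rows and columns.

Fix such an element $z=(f_1,\ldots,f_r)$. After permuting the rows it has degree two in the rows $1,\ldots,d$. Add $\lambda$ times a row to a later row. The coefficient of a positive power of $\lambda$ lies in $\Zc$, and in some row it has degree zero or at least three. So it vanishes. By (F5) we may write
\[
f_s=\sum_{H,L}\alpha^s_{H,L}[H][1\ldots d|L],\qquad\text{where } H\cup L=[n] \text{ and } H\cap L=A.
\]
For a set $R$ of $d$ rows, let $z_R$ be obtained from $z$ by replacing each $[1\ldots d|L]$ by $[R|L]$. Up to sign it is the image of $z$ under a permutation of the rows, so $0\neq z_R\in\Zc$.

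\emph{Step 3. The set $A$ is empty.}

Suppose that $v\in A$. Add constants to the rows of $w$ so that column $v$ has weight zero. Choose $R$ such that the top $u$ of $z_R$ has maximal weight, and let $i\notin R$. Since $v$ lies in every $L$, Laplace expansion gives
\[
\sum_{l\in R+i}\pm x_{lv}z_{R+i-l}=0.
\]
The monomial $x_{iv}u$ has to cancel. So $u'=ux_{iv}/x_{lv}$ occurs in $z_{R+i-l}$ for some $l\in R$. It has the same weight as $u$, and hence it is the top of $z_{R+i-l}$.

Write $u=\lcm(M_F,M_G)$ with $F\in\Cc_s$, $G\in\Cc_t$, $s\neq t$ and $x_{lv}\mid M_G$. Let $x_{ib}$ and $x_{lb'}$ be the variables of $M_F$ in the rows $i$ and $l$. The monomial $u'$ is divisible by $M_F$ and, being a top, by $M_{G'}$ for some facet $G'\notin\Cc_s$. The minimality of $d$ gives $u'=\lcm(M_F,M_{G'})$. Therefore
\[
M_{G'}=M_G\,\frac{x_{iv}x_{lb'}}{x_{ib}x_{lv}}\qquad\text{and}\qquad G'=G-b+b'.
\]
The facets $G$ and $G'$ are not coprime, and $|G\cup G'|=m+1<n$. So $G'\in\Cc_t$ by Step 1. In $T(G+b')$ the edge $i$ joins $v$ to $b$, and the edge $l$ joins $v$ to $b'$. Hence every $M_{G+b'-y}$ is divisible by $x_{ib}$ or by $x_{lb'}$. For $y\in G\setminus F$ the sets $F$ and $G+b'-y$ then form a crossing pair which misses $y$. This contradicts Step 1.

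Thus $d=k$. For each set $R$ of $k$ rows we fix a crossing pair which gives the top of $z_R$, and we call it the \emph{pair of $R$}. Its initial monomials differ exactly in the rows $R$, and its common columns occupy the same rows in both sets.

\emph{Step 4. Assume that $\epsilon=0$ or $c=1$. Let $\epsilon_s=0$ and $f_s\neq0$. Then for each $c$-subset $D$ of $W_s$ there is $t\neq s$ with $B_s\cup D\subset W_t$.}

If $\epsilon_t=0$, then $f_t$ is a scalar multiple of $[W_t][1\ldots k|B_t]$, by (F5) applied to $f_t/[W_t]$. By Laplace expansion, a suitably signed sum
\[
g=(g_1,\ldots,g_r)=\sum_R\pm\big[[m]\setminus R\,\big|\,D\big]\,z_R
\]
has the entries $g_t=\sum\pm\alpha^t_{H,L}[H][L\cup D]$, where the sum is over $L\cap D=\emptyset$. In particular $g_s\neq0$. The tuple $g$ has degree two in all rows and in the columns $D$, and degree one in the other columns.

A \emph{Koszul tuple} has entries $[F][G]$ and $-[F][G]$ in two places $t\neq t'$, where $F\subset W_t$ and $G\subset W_{t'}$, and is zero elsewhere. It suffices to write $g$ as a linear combination of Koszul tuples of its own multidegree. One of them then has $F=W_s$, and so $G=B_s\cup D$. Let the top $u$ of $g$ occur in the places $t$ and $t'$. We show that $u=M_FM_G$ with $F\subset W_t$ and $G\subset W_{t'}$. Then we can remove $u$ from the place $t$ by subtracting a multiple of a Koszul tuple. This preserves the properties of $g$ used below, and after finitely many subtractions we reach zero.

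Let $\epsilon=0$. Every nonzero $g_t$ is a scalar multiple of $[W_t][B_t\cup D]$ with $D\subset W_t$. A common column of $W_t$ and $W_{t'}$ outside $D$ would have degree one in $u$. It would make these two facets a crossing pair with more than $c$ common columns. Hence $W_{t'}=B_t\cup D$, as required.

Let $c=1$ and $D=\{v\}$. We first note the following property of a crossing pair $F\subset W_t$, $G\subset W_{t'}$ with common variable $x_{ib}$:
\begin{equation}\label{leaf}
M_{G-b+y}=M_Gx_{iy}/x_{ib}\quad\text{for all } y\in W_{t'}\setminus G.
\end{equation}
Indeed, by Step 1, $x_{ib}$ divides no $M_{G+y-j}$ with $j\in G-b$. So $y$ is a leaf of $T(G+y)$, joined to $b$ by the edge $i$.

The entries of $g$ lie in the ideals $I(W_t)$, and $g_t=0$ if $v\notin W_t$. For the latter, note that $g_t$ is $\mathrm{SL}_m$-invariant. If we replace column $v$ by the last unit vector, then $g_t$ becomes, up to sign, the coefficient of $x_{mv}$ in $f_t$. This coefficient is zero for $v\notin W_t$, since $f_t\in I(W_t)$ has degree one in row $m$.

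Now $u$ is divisible by some $M_F$ and $M_G$ with $F\subset W_t$ and $G\subset W_{t'}$. If they are coprime, then $u=M_FM_G$. Otherwise they have one common variable $x_{ib}$, and $u=x_{iv}\lcm(M_F,M_G)$. If $v=b$, then again $u=M_FM_G$. If not, say $v\notin G$, then $u=M_FM_{G-b+v}$ by \eqref{leaf}.

\emph{Step 5. One has $\epsilon>0$.}

Otherwise apply Step 4, keeping $c-1$ elements of $D$ fixed. We get $k+1\geq3$ facets with $m-1$ common vertices. They lie in different components, so they are pairwise coprime by Step 1. This contradicts Lemma~\ref{rank}(c).

\emph{Step 6. One has $c=1$.}

Set $\delta=\sum_s|E_i(W_s)|-|E_i(\Delta)|=\epsilon+r-\dim\Lambda(\Delta)$. This number is positive and does not depend on $i$. By \eqref{count} we have $\delta\leq r_v$ for all $v$, and so \eqref{few} gives
\[
n\delta\leq rm+\epsilon\leq nm-(2m-1)\epsilon.
\]
Suppose that $c\geq2$. Then $n<2m-1$, so that $\delta<m-1$. We show that $\delta\geq\binom{m-1}{k}$. This is a contradiction, because $2\leq k\leq m-2$.

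Fix a row $i$. For a variable $e$ in this row, consider the multigraph on $\{s: e\in E(W_s)\}$ which has one edge for each $R\not\ni i$ whose pair has the common variable $e$. It is enough to show that these multigraphs are forests, since then they have at most $\delta$ edges in total.

Suppose that there is a cycle $s_1,\ldots,s_p$ with $p\geq2$. It is given by distinct sets $R_1,\ldots,R_p$ with pairs $F_j\subset W_{s_j}$, $G_j\subset W_{s_{j+1}}$, where indices are read modulo $p$. Join $G_j$ to $F_{j+1}$ inside $W_{s_{j+1}}$ as in (F2). We get a closed walk $F_1,G_1,\ldots,F_2,G_2,\ldots,F_1$, and all its initial monomials are divisible by $e$. A column lying in two consecutive members occupies the same row in both.

Let $l\in R_1$ be occupied by $y$ in $F_1$ and by $y'$ in $G_1$. Then $y\notin G_1$ and $y'\notin F_1$. By Step 1, $y$ lies in all members from $G_2$ to $F_1$, and $y'$ lies in all members from $G_1$ to $F_p$. So they occupy row $l$ there. For $p\geq3$ both would occupy row $l$ in $G_2$, which is absurd. For $p=2$ we get $l\in R_2$. Then $R_1=R_2$, again a contradiction.

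\emph{Step 7. The final count.}

Now $n=2m-1$, and the two sets of a crossing pair have one common column. In particular no variable lies in three of the sets $E(W_s)$.

We claim that $E(W_s)\cap E(W_t)$ has at most one element for $s\neq t$. Let $x_{ib}$ be an element, given by a crossing pair $F,G$. By \eqref{leaf} and Lemma~\ref{rank}(b),
\[
E_i(W_s)=(W_s\setminus F)+b\qquad\text{and}\qquad E_i(W_t)=(W_t\setminus G)+b.
\]
These sets meet only in $b$, and their union is $U=W_s\cap W_t$. Suppose that the same holds for a second row $i'$, and let $y\in U$ minimize $w(x_{iy})-w(x_{i'y})$. Then $y$ occupies row $i$ in an $m$-subset of $W_s$ or $W_t$, and there row $i'$ is occupied by some $y'\in U$. Exchanging the rows of $y$ and $y'$ does not decrease the weight. This contradiction proves the claim.

Join $s$ and $t$ by an edge if $E(W_s)$ meets $E(W_t)$. The resulting graph has $m\delta$ edges. The pairs of the $m$ sets $R$ give $m\geq4$ different edges between indices $s$ with $f_s\neq0$. So there are at least four such indices. By \eqref{few} we get $\epsilon\leq m-3$, and hence $|B_s|=m-1-\epsilon_s\geq2$ for all $s$.

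For each neighbor $t$ of $s$ there is an $m$-subset of $W_t$ which contains $B_s$. These sets are pairwise coprime, because any two of them have at least two common columns. By Lemma~\ref{rank}(c), $s$ has at most $\epsilon_s+2$ neighbors. Since $\epsilon+r\leq\delta+m$, we obtain
\[
2m\delta\leq\epsilon+2r\leq2(\delta+m)-\epsilon.
\]
Thus $\epsilon\leq2-2(m-1)(\delta-1)\leq2$, and there is an index $s$ with $f_s\neq0$ and $\epsilon_s=0$.

By Step 4, each of the $m$ sets $B_s+v$ with $v\in W_s$ lies in some $W_t$. As we have just seen, at most two of the $W_t$ contain $B_s$. Each of these contains $\epsilon_t+1$ elements of $W_s$. Therefore $m\leq\epsilon+2\leq m-1$, and this contradiction completes the proof.
\end{proof}

\section{Matrices with at least four rows}

We come to the main result.

\begin{Theorem}\label{main}
Let $m\geq4$ and let $<$ be any monomial order. The minors $[F]$, $F\in\Delta$, are a Gr\"obner basis of $J_\Delta$ if and only if
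\[
\Delta=\Delta_0\cup P_1\cup\cdots\cup P_t\qquad(t\geq0),
\]
where $\Delta_0$ is lcm-closed or empty, $P_1,\ldots,P_t$ are punctured cliques, and any two facets from different members of this union have relatively prime initial monomials.
\end{Theorem}

In view of Section~2, we have to understand the components without stars. In the next four lemmas we assume that $m\geq4$ and that $\Delta$ is Gr\"obner and has no stars.

\begin{Lemma}\label{link}
Let $G,G'$ be facets of one component which contain a vertex $v$. Then they are joined by a sequence of facets containing $v$ in which consecutive members lie in a common clique of size $m+1$.
\end{Lemma}

\begin{proof}
We use induction on $n$. We cut a sequence from $G$ to $G'$ at its members containing $v$. So we may assume that it is $G,F_1,\ldots,F_p,G'$ with $p\geq1$ and $v\notin F_j$ for all $j$. The $F_j$ lie in one component of $\Delta_{[n]-v}$, with vertex set $W$ say. Pick $y\in W$. Choose facets $G_1\subset F_1+v$ and $G_p\subset F_p+v$ which contain $v$ and avoid $y$.

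The space $\Lambda(W+v-y)$ is spanned by $\Lambda(W-y)$ and $[G_1]$. By Lemma~\ref{comp}(b), $[G_p]$ is therefore a linear combination of $[G_1]$ and of minors of facets avoiding $v$ and $y$. As $[G_p]$ involves $x_{mv}$, Theorem~\ref{indep} shows that $G_1$ and $G_p$ lie in one component of $\Delta_{[n]-y}$. The induction hypothesis joins them, and $G,G'$ lie in the cliques $F_1+v$ and $F_p+v$.
\end{proof}

Suppose that orderings of the rows and of some columns are given. An $m$-set of these columns is \emph{diagonal} if its $l$th element occupies the $l$th row for every $l$. If $M_F$ and $M_G$ agree in row $i$, then $G*_iF$ denotes the monomial which agrees with $M_G$ in the rows up to $i$ and with $M_F$ in the rows from $i$ on.

\begin{Lemma}\label{splice}
Let $\Delta_{W\cup W'}=\Delta_W\cup\Delta_{W'}$, and let $U=W\cap W'$ have at least $m$ elements. Assume that $U+a$ and $U+b$ are cliques for some $a\in W\setminus U$ and $b\in W'\setminus U$.
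\begin{enumerate}
\item[(a)] The rows and the elements of $U$ can be ordered so that, with $a$ first and $b$ last, all $m$-subsets of $U+a$ and of $U+b$ are diagonal. These orderings are determined by $(U,a)$, and also by $(U,b)$.
\item[(b)] If $F\in\Delta_W$ and $G\in\Delta_{W'}$ have a common variable in row $i$, then $G*_iF=M_H$ for some $H\subset U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For each $m$-set $H\subset U$, Lemma~\ref{two}(c) gives orderings of $H$ and of the rows for which all $m$-subsets of $H+a$ and $H+b$ are diagonal. They can be read off from either of the two trees. For $D=H-h$, the monomials $M_{D+a}$ and $M_{D+b}$ determine the orderings of the rows and of $D$. So these orderings do not change when $h$ is exchanged for another element of $U$. Hence all $H$ give the same ordering of the rows, and they agree on each pair of columns. Any three columns of $U$ lie in some $H$, so we get a total order on $U$.

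(b) We first show that $u=\lcm(M_F,M_G)$ is divisible by some $M_H$ with $H\subset U$. We may assume that $F\neq G$. As in \cite[Lemma 1.3]{C}, splitting a standard expression of the $S$-polynomial gives a multihomogeneous $f\in I(W)\cap I(W')$ with $\ini_<f=u$. Write $f=\sum_jx_{ij}q_j$, where the $q_j$ do not involve row $i$. The vector $(q_j)$ is supported on $U$, and it lies in the kernel of the matrix of the other rows. So $f\in I(U)$ by (F4), and the claim follows from (F1).

Number the rows as in (a), and write $U=\{v_1<\cdots<v_N\}$ and $v_{N+1}=b$. Then $E_l(U)=\{v_l,\ldots,v_{N-m+l}\}$. By the claim, the common variable $x_{iv_p}$ lies in $E(U)$. Apply the claim to $F$ and to the facet
\[
G^*=\{v_1,\ldots,v_{i-1},v_p,v_{N-m+i+2},\ldots,v_{N+1}\}.
\]
The variables of $M_{G^*}$ in the rows after $i$ do not lie in $E(U)$. So $M_F$ agrees in the rows $i,\ldots,m$ with some $M_H$, $H\subset U$. In other words, these rows are occupied in $F$ by an increasing sequence in $U$. By symmetry the same holds for $G$ and the rows $1,\ldots,i$. The two sequences together form the required set.
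\end{proof}

Let $V$ be a maximal clique. We say that $b\notin V$ is \emph{attached} to $V$ if $H+b$ is a clique for some $m$-set $H\subset V$.

\begin{Lemma}\label{attach}
If $b$ is attached to $V$, then there is $U_b\subsetneq V$ such that $U_b+b$ is a clique and contains all facets of $\Delta_{V+b}$ through $b$.
\end{Lemma}

\begin{proof}
Choose $U$ maximal such that $H\subset U\subset V$ and $U+b$ is a clique. Then $U\neq V$. By Theorem~\ref{indep}, $\Delta_{V+b}$ has only one component. Suppose that one of its facets through $b$ is not contained in $U+b$. Then Lemma~\ref{link} gives a clique $D+b+a$ with $D\subset U$, $|D|=m-1$ and $a\in V\setminus U$. So all $(m+1)$-subsets of $U+a+b$ which contain $D$ are cliques.

If $Q$ is any other $(m+1)$-subset, pick $y\in D\setminus Q$. By induction on $|D\setminus Q|$, the sets $Q+y-j$ with $j\in Q\setminus D$ are cliques. There are at least three of them, so $Q+y$ is a clique by Lemma~\ref{two}. Thus $U+a+b$ is a clique, contrary to the choice of $U$.
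\end{proof}

Lemma~\ref{splice} applies to $W=V$, $W'=U_b+b$ and any $a\in V\setminus U_b$. So $b$ determines an ordering of the rows and an ordering of $U_b$, and these do not depend on $a$.

\begin{Lemma}\label{ends}
The orderings of the rows determined by two vertices $b,b'$ attached to $V$ are equal or opposite.
\end{Lemma}

\begin{proof}
Let the two orderings be $1,\ldots,m$ and $1',\ldots,m'$. Let $H=\{h_1<\cdots<h_m\}$ consist of the last $m$ elements of $U_b$. For every $a\in V\setminus H$, the sequences
\begin{equation}\label{seq}
(a,h_1,\ldots,h_{m-1}),\qquad(h_1,\ldots,h_m),\qquad(h_2,\ldots,h_m,b)
\end{equation}
are diagonal. Let $X_i$ be the submatrix with rows $1,\ldots,i$ and columns $V_i=V\setminus\{h_{i+1},\ldots,h_m\}$. We say that a submatrix \emph{uses} a variable if it divides the initial monomial of one of its maximal minors. We claim that
\begin{equation}\label{only}
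\text{$x_{ih_i}$ is the only variable of column $h_i$ which is used by $X_i$.}
\end{equation}
If \eqref{only} holds for the indices $i,\ldots,m$, then $h_i,\ldots,h_m$ occupy the rows $i,\ldots,m$ in every $m$-subset of $V$ containing them.

We prove \eqref{only} by descending induction. By the preceding remark, the initial monomial of a maximal minor of $X_i$, multiplied by $\prod_{l>i}x_{lh_l}$, equals $M_F$ for some $F\subset V$. If $x_{lh_l}$ divides $M_F$ and $l\leq i$, then Lemma~\ref{splice}(b) with $G=H$ shows that $h_l,\ldots,h_m\in F$. So the variables $x_{1h_1},\ldots,x_{ih_i}$ are used by $X_i$, but they are no longer used when column $h_i$ is deleted. By Lemma~\ref{rank}(b), exactly one variable in each row is lost in this deletion. This proves \eqref{only}.

The same statements hold for $b'$ and the corresponding set $H'=\{h'_1,\ldots,h'_m\}$. By \eqref{seq}, each $h_l$ and each $h'_l$ with $l<m$ occupies two different rows in subsets of $V$. So either $h_m=h'_m$, or else $h_m\notin H'$ and $h'_m\notin H$.

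Suppose that $h_m=h'_m$. Let $i\geq0$ be the least index such that $h_l=h'_l$ for all $l>i$. By \eqref{only} and descending induction, $l'=l$ for $l>i$. If $i\leq1$, then the orderings are equal. Let $i\geq2$. The matrix $X_i$ is the same for $b$ and $b'$, and it uses two variables in each of the columns $h'_1,\ldots,h'_{i-1}$. So $h_i\notin H'$. Taking $a=h_i$ in \eqref{seq} for $b'$, we get $1'=i$. By symmetry, $i'=1$.

By \eqref{seq} and Lemma~\ref{rank}(b), the columns used by $X_i$ in row $1$ are those in $V_i\setminus\{h_2,\ldots,h_i\}$. Now add the column $h_{i+1}$. The third sequences in \eqref{seq} for $b$ and $b'$ show that both $x_{1h_2}$ and $x_{1h_{i+1}}$ become used. This contradicts Lemma~\ref{rank}(b).

Suppose now that $h_m\notin H'$ and $h'_m\notin H$. Then $1'=m$ and $m'=1$ by \eqref{seq} and \eqref{only}. We show for $i=m,\ldots,2$ that
\[
h_i\notin\{h'_{m-i+1},\ldots,h'_m\}\qquad\text{and}\qquad(m-i+1)'=i.
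\]
Let $i<m$, and assume this for all larger indices. Then $X_i$ has the rows $(m-i+1)',\ldots,m'$ and contains the columns $h'_{m-i},\ldots,h'_m$. By \eqref{seq} it uses two variables in each of the columns $h'_{m-i+1},\ldots,h'_{m-1}$, and it uses $x_{1h'_m}$. So the first assertion follows from \eqref{only}. In the $m$-set $\{h_i,\ldots,h_m,h'_{m-i+2},\ldots,h'_m\}$ each $h_l$ occupies row $l$, and each $h'_l$ occupies row $l'$. This gives the second assertion. Hence the orderings are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An lcm-closed complex is Gr\"obner by \cite{AV}, and a punctured clique is Gr\"obner by Lemma~\ref{punct}. So the condition is sufficient by Buchberger's criterion.

For the converse let $P_1,\ldots,P_t$ be the components which contain a star, and let $\Delta_0$ be the union of the other components. The facets of a clique lie in one component. By Theorem~\ref{indep} and Lemma~\ref{comp}(a), it therefore suffices to prove that a Gr\"obner complex $\Delta$ with one component and without stars is lcm-closed.

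Let $V\neq V'$ be maximal cliques with a common facet $H$. Any $b\in V'\setminus V$ is attached to $V$, and $V\cap V'\subset U_b$. So any $a\in V\setminus U_b$ is attached to $V'$. The paths $T(H+b)$ and $T(H+a)$ show that these two attachments determine opposite orderings of the rows. Any two maximal cliques are connected through common facets. By Lemma~\ref{ends} we can thus number the rows so that every attachment is either \emph{forward}, with the ordering $1,\ldots,m$, or \emph{backward}, with the ordering $m,\ldots,1$.

Add constants to the columns of $w$ so that row $1$ has weight zero. For $|D|=m-1$ let $\nu(D)$ be the weight of $\ini_<[2\ldots m|D]$, and put $\varphi(W)=\max_{D\subset W}\nu(D)$. Row $1$ in $F$ is occupied by the unique $j$ which maximizes $\nu(F-j)$. Hence, for $D\subset W$,
\begin{equation}\label{phi}
\nu(D)=\varphi(W)\iff\text{every $y\in W\setminus D$ occupies row $1$ in $D+y$.}
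\end{equation}
Indeed, every maximizer has the property on the right, and by Lemma~\ref{rank}(b) only $D=W\setminus E_1(W)$ can have it.

We prove the following statement by induction on the number of maximal cliques. It implies that $\Delta$ is lcm-closed.

\medskip\noindent
$(*)$ \emph{Let $V'\neq V''$ be maximal cliques with $\varphi(V')\leq\varphi(V'')$. If facets $F\subset V'$ and $G\subset V''$ have a common variable in row $i$, then $G*_iF=M_H$ for some $H\subset V'\cap V''$.}
\medskip

Choose a maximal clique $V$ for which $\varphi(V)$ is largest, taking $V=V''$ if possible. Suppose that $b$ is attached forward to $V$, and let $D$ consist of the last $m-1$ elements of $U_b$. By \eqref{phi} we get $\varphi(V)=\nu(D)<\varphi(D+b)$. This is impossible, as $D+b$ lies in a maximal clique. So all vertices $a$ attached to $V$ are attached backward.

The sets $U_a$ are nested. To see this, reverse their orderings, so that they refer to the rows $1,\ldots,m$. Let $Y$ consist of the first $m-1$ elements of $U_a$. Every $y\in V\setminus Y$ occupies row $m$ in $Y+y$. So $Y=V\setminus E_m(V)$ does not depend on $a$. If $y\in U_a\setminus U_{a'}$ and $y'\in U_{a'}\setminus U_a$, then for $y_0\in Y$ both $y$ and $y'$ would occupy row $m$ in $Y-y_0+y+y'$.

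Let $U=U_a$ be the largest of these sets, and let $W$ be the vertex set of $\Delta$ with $V\setminus U$ removed. By Lemma~\ref{link}, every facet which meets $V\setminus U$ lies in $V$. So $\Delta=\Delta_W\cup\Delta_V$. A sequence of facets which leaves $\Delta_W$ and returns to it does so at facets of the clique $U$. Hence $\Delta_W$ has one component. Since $U+a$ is a clique, the maximal cliques of $\Delta_W$ are those of $\Delta$ other than $V$. So $(*)$ holds for $\Delta_W$ by induction. This settles the case $V''\neq V$, for then also $V'\neq V$.

Let $V''=V$, and pick $b\in V\setminus U$. Lemma~\ref{splice}, applied to $W$ and $V$, gives $G*_iF=M_H$ with $H\subset U$. Let $V^-$ be a maximal clique containing $U+a$. If $V'=V^-$, then we are done. Otherwise it is enough to show that $\varphi(V^-)=\varphi(W)$. For then we can apply $(*)$ in $\Delta_W$ to $F\subset V'$ and $H\subset V^-$, and $H*_iF=M_H$ yields $H\subset V'$.

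Let $D$ consist of the last $m-1$ elements of $U$. By Theorem~\ref{indep},
\[
E(W+b)=E(\Delta_{W+b})=E(W)\cup E(U+b).
\]
The variables of $E(U+b)$ outside $E(U)$ are those of $M_{D+b}$. By Lemma~\ref{rank}(b), none of them lies in $E(W)$. So $D+y$ is coprime to $D+b$ for every $y\in W\setminus D$. By \eqref{dual}, $y$ occupies the same row in $D+y$ as $a$ does in $D+a$, namely row $1$. Now \eqref{phi} gives $\varphi(W)=\nu(D)=\varphi(V^-)$.
\end{proof}

We can now say exactly for which orders the question of Almousa and VandeBogert has a positive answer.

\begin{Corollary}
Let $m\geq4$. A Gr\"obner complex is lcm-closed if and only if no $m+1$ vertices contain exactly $m$ facets. For a given monomial order, all Gr\"obner complexes are lcm-closed if and only if none of the trees $T(Q)$ is a star.
\end{Corollary}

\begin{proof}
A Gr\"obner complex is lcm-closed if and only if its components are. By Lemmas~\ref{punct} and~\ref{comp}(a) and the proof above, this means that it has no stars. The first assertion follows by Lemma~\ref{one}. If $T(Q)$ is a star, then there is a punctured clique on $Q$. This gives the second assertion.
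\end{proof}

\section{Matrices with three rows}

In this section $m=3$. Two facets $F,G$ form a \emph{critical pair} if $|F\cup G|=5$, they are not coprime, and no third facet has an initial monomial dividing $\lcm(M_F,M_G)$. For a $5$-set $N$ let $\overline\Gamma_N$ be the graph on $N$ whose edges are the pairs $\{p,q\}$ with $N-p-q\notin\Delta$.

\begin{Theorem}\label{three}
Let $m=3$ and let $<$ be any monomial order. The minors $[F]$, $F\in\Delta$, are a Gr\"obner basis of $J_\Delta$ if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] Every $4$-set is a clique, or a star, or contains at most one facet, or contains exactly two facets and these are coprime.
\item[(ii)] For every critical pair $F,G$ the graph $\overline\Gamma_{F\cup G}$ is bipartite, and no other critical pair with the same union has its common variable in the same row.
\end{enumerate}
\end{Theorem}

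\begin{proof}
By Lemma~\ref{one} we may assume (i). Let $I_\Delta=(M_F:F\in\Delta)$. By Buchberger's criterion, $\Delta$ is Gr\"obner if and only if $J_\Delta$ and $I_\Delta$ have the same dimension in each multidegree $\gamma$ which is one on a $5$-set $N$ of columns, zero on the other columns, and a permutation of $(2,2,1)$ on the rows. Equivalently, the syzygies of their generators have the same dimension in these degrees. We may assume that the row degrees are $(2,2,1)$.

If $N$ is a clique, then the dimensions agree, and by (F2) no critical pair has union $N$. So let $N$ not be a clique. Let $\pi$ be the number of $4$-cliques in $N$, that is, the number of isolated vertices of $\overline\Gamma_N$. Only one connected component of $\overline\Gamma_N$ has edges. For otherwise one of them is a single edge $\{a,b\}$, and $N-a$ and $N-b$ are stars with the same non-facet. By (i) and the second paragraph of the proof of Lemma~\ref{two}, there is then no other non-facet in $N$.

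Expand the determinant formed by the rows $1,2,1,2,3$ and the columns $N$ along its first two rows. Let $t_{pq}=\pm x_{1p}x_{2q}[N-p-q]$ be the terms. By (F4), the linear relations among them are generated by $\sum_qt_{pq}=0$ and $\sum_pt_{pq}=0$. So they are
\[
\sum_{p\neq q}(\alpha_p-\beta_q)t_{pq}=0,\qquad\alpha,\beta\in K^N,
\]
where $(\alpha,\beta)$ is unique up to a common constant. Such a relation involves only facets if and only if $\alpha_p=\beta_q$ and $\alpha_q=\beta_p$ for all edges $\{p,q\}$ of $\overline\Gamma_N$. So the syzygies of $J_\Delta$ in degree $\gamma$ have dimension $2\pi+\eta$, where $\eta=1$ if $\overline\Gamma_N$ is bipartite and $\eta=0$ otherwise.

A monomial $u=x_{1a}x_{1a'}x_{2b}x_{2b'}x_{3c}$ of degree $\gamma$ has four divisors of row degree $(1,1,1)$. We view them as the corners of a square. If $n_u\geq1$ of them are generators of $I_\Delta$, then $u$ contributes $n_u-1$ syzygies. By (i), the facets at two adjacent corners lie in a $4$-clique. Hence $n_u\leq3$, since otherwise $N$ would be a clique. So $n_u-1$ is the number of sides joining two generators, except when the generators form a critical pair, which contributes one syzygy. Each $4$-clique gives exactly two such sides in total, one for each of the rows $1$ and $2$.

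Thus the syzygies of $I_\Delta$ in degree $\gamma$ have dimension $2\pi+\kappa$, where $\kappa$ is the number of critical pairs with union $N$ and common variable in row $3$. Since $I_\Delta\subset\ini_<J_\Delta$, we have $\kappa\geq\eta$. So the dimensions agree if and only if $\kappa\leq\eta$. Taken over all $\gamma$, this is condition (ii).
\end{proof}

\begin{Corollary}
For every $m\geq3$, whether $\Delta$ is Gr\"obner for a given monomial order does not depend on the field $K$.
\end{Corollary}

\begin{proof}
The conditions in Theorems~\ref{main} and~\ref{three} do not involve $K$.
\end{proof}

\begin{Example}\label{bowtie}
Let $\Delta=\{123,345,124,125,145,245\}$, and let $<$ refine the weight
\[
\begin{pmatrix}0&0&9&0&0\\2&3&0&0&2\\0&2&0&4&5\end{pmatrix}.
\]
In the order of the facets, the initial monomials are
\[
x_{13}x_{21}x_{32},\ \ x_{13}x_{25}x_{34},\ \ x_{11}x_{22}x_{34},\ \ x_{11}x_{22}x_{35},\ \ x_{14}x_{21}x_{35},\ \ x_{14}x_{22}x_{35}.
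\]
The set $1245$ is a clique, and every other $4$-set contains exactly two facets, which are coprime. The graph $\overline\Gamma_{[5]}$ is a $4$-cycle together with an isolated vertex. The critical pairs are $\{123,345\}$, $\{123,145\}$ and $\{345,124\}$, with common variables in the rows $1$, $2$ and $3$. So $\Delta$ is Gr\"obner by Theorem~\ref{three}.

On the other hand, $\Delta$ does not split into two mutually coprime parts, and it is not a punctured clique. The maximal cliques $123$ and $345$ show that it is not lcm-closed. Hence Theorem~\ref{main} does not extend to $m=3$.
\end{Example}

\end{document}
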